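\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newtheorem{cor}{Corollary}

\begin{document}

\title{{\bf A short proof of the estimate for functions with vanishing periodizations}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a one-page proof of Kovrizhkin's inequality $\|f\|_{p'}\le C\|f\|_p$ for functions on $\R^d$ with vanishing periodizations, in its full range $d\ge 3$, $1\le p<\frac{2d}{d+2}$, and with an explicit constant. We also show that the inequality holds at $p=\frac{2d}{d+2}$ and fails for $\frac{2d}{d+1}\le p<2$.
\end{abstract}

\section{Introduction}

To a function $f\in L^1(\R^d)$ and a rotation $\rho\in SO(d)$ one associates the periodization
$$g_\rho(x)=\sum_{n\in\Z^d}f(\rho(x-n)).$$
Its Fourier coefficients are $\hat f(\rho m)$, $m\in\Z^d$, where $\hat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}dx$. One says that $f$ has {\it vanishing periodizations} if $g_\rho=0$ a.e.\ for almost every $\rho$. Since $\hat f$ is continuous, for $d\ge2$ this means precisely that
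\begin{equation}\label{van}
\hat f(\xi)=0\quad\text{whenever $|\xi|^2$ is a sum of $d$ squares of integers.}
\end{equation}

This condition comes from the problem of Steinhaus on sets that meet every congruent copy of $\Z^d$ in exactly one point. M.~Kolountzakis and T.~Wolff (\cite{KW}, Theorem 1) showed that for $d\ge3$ an integrable function with constant periodizations agrees a.e.\ with a continuous function, so that no such set is measurable. M.~Kolountzakis and M.~Papadimitrakis (\cite{KP}) found a short proof of this consequence for sets. O.~Kovrizhkin compared the $L^2$ norms of $f$ and of its periodizations (\cite{OK1}), and he obtained the following $L^p$ estimate (\cite{OK2}, Theorem 1), which is our subject.

\begin{thm}
Suppose that $d\ge3$ and $1\le p<\frac{2d}{d+2}$. Every $f\in L^1(\R^d)\cap L^p(\R^d)$ with vanishing periodizations belongs to $L^{p'}(\R^d)$ and satisfies
$$\|f\|_{p'}\le C\|f\|_p$$
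with a constant $C=C(d,p)$.
\end{thm}

Put $\alpha=d\left(\frac1p-\frac12\right)$, so that the upper bound on $p$ reads $\alpha>1$. Our proof gives
\begin{equation}\label{const}
C=\sum_{\nu\in\Z\setminus\{0\}}\left(\frac2{|\nu|}\right)^\alpha=2^{1+\alpha}\zeta(\alpha).
\end{equation}

Two ideas are taken from \cite{OK1} and \cite{OK2}, which build on \cite{KW}. One is Poisson summation in the variable $|\xi|^2$ along a progression of sums of three squares. The other is to estimate the $\nu$-th term by interpolation between $p=1$ and $p=2$. In \cite{OK2} the terms are first cut into dyadic pieces in frequency, and each kernel is split into a near and a far part. The near parts are handled by repeated integration by parts. The far parts need the asymptotics of the Fourier transform of surface measure, followed by stationary phase on $\R$ and again on $\R^d$.

Our observation is that all this work is caused by the cutoffs. Without them the $\nu$-th term is given exactly by the multiplier $e^{\pi i\nu|\xi|^2/2}$, a free Schr\"odinger propagator. Both this multiplier and its kernel have constant modulus, so the two bounds to be interpolated are immediate. Pairing $f$ with a test function makes every sum and integral absolutely convergent, and no decomposition or asymptotic expansion is needed. The estimate for the propagator, {\bf Lemma 1} below, is classical, and the use of its integrability at large times goes back at least to T.~Kato (\cite{Ka}). We know of no proof of {\bf Theorem 1} besides the one in \cite{OK2}, although we have not seen the text of the later related paper \cite{OK3}.

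\begin{rem}
The proof uses \eqref{van} only for $|\xi|^2=1,5,9,\dots$. In particular, it also applies to functions with constant periodizations.
\end{rem}

The proof of {\bf Theorem 1} is entirely contained in {\bf Section 2}. {\bf Section 3} is a supplement on the exponents left open in \cite{OK2}.

We write $\langle u,v\rangle=\int u\bar v$. The notation $x\lesssim y$ stands for an inequality with a constant depending only on $d$ and $p$, unless stated otherwise.

\section{Proof of the theorem}

Define a unitary operator $U$ on $L^2(\R^d)$ by
$$\widehat{U\varphi}(\xi)=e^{\pi i|\xi|^2/2}\hat\varphi(\xi).$$
Its powers $U^\nu$, $\nu\in\Z$, preserve the Schwartz class.

\begin{lem}
Let $1\le p\le2$, $\nu\ne0$ and $\varphi\in L^1(\R^d)\cap L^2(\R^d)$. Then
$$\|U^\nu\varphi\|_{p'}\le\left(\frac2{|\nu|}\right)^\alpha\|\varphi\|_p.$$
\end{lem}
{\bf Proof of Lemma 1:}\\
For $\operatorname{Re}z>0$ the Gaussian $G_z(x)=z^{-d/2}e^{-\pi|x|^2/z}$ has Fourier transform $e^{-\pi z|\xi|^2}$, and $|G_z|\le|z|^{-d/2}$. Hence $\|G_z*\varphi\|_\infty\le|z|^{-d/2}\|\varphi\|_1$. As $z\to-i\nu/2$ we have $G_z*\varphi\to U^\nu\varphi$ in $L^2$, by Plancherel's theorem and dominated convergence. This proves the case $p=1$. The case $p=2$ holds because $U$ is unitary, and the Riesz--Thorin theorem gives the rest. \hfill$\square$

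\bigskip
\noindent{\bf Proof of Theorem 1:}\\
Fix a Schwartz function $\varphi$. Put $h(t)=0$ for $t\le0$ and
$$h(t)=\frac12\,t^{\frac d2-1}\int_{|\omega|=1}\hat f(\sqrt t\,\omega)\,\overline{\hat\varphi(\sqrt t\,\omega)}\,d\sigma(\omega)\qquad\text{for }t>0,$$
where $\sigma$ is surface measure. Since $\hat f$ is bounded and continuous and $d\ge3$, the function $h$ is continuous on $\R$ and rapidly decreasing. Therefore
$$H(t)=4\sum_{k\in\Z}h(t+4k)$$
is a continuous function of period $4$.

By the three-square theorem (\cite{G}, Chapter 4), every positive integer not of the form $4^a(8b+7)$ is a sum of three squares, and hence of $d$ squares. This covers all the numbers $4k+1$, $k\ge0$, so \eqref{van} gives
$$H(1)=0.$$

Using polar coordinates with $t=|\xi|^2$, and then Parseval's formula for an integrable function and a Schwartz function, we find the Fourier coefficients of $H$:
\begin{align*}
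c_\nu=\frac14\int_0^4H(t)e^{-\pi i\nu t/2}dt&=\int_\R h(t)e^{-\pi i\nu t/2}dt\\
&=\int_{\R^d}\hat f(\xi)\,\overline{e^{\pi i\nu|\xi|^2/2}\hat\varphi(\xi)}\,d\xi=\langle f,U^\nu\varphi\rangle.
\end{align*}
By H\"older's inequality and {\bf Lemma 1}, $|c_\nu|\le(2/|\nu|)^\alpha\|f\|_p\|\varphi\|_p$ for $\nu\ne0$. As $\alpha>1$, the Fourier series of the continuous function $H$ converges absolutely, and so it equals $H$ at every point. At $t=1$ this says that $\sum_\nu i^\nu c_\nu=0$, that is,
\begin{equation}\label{id}
\langle f,\varphi\rangle=-\sum_{\nu\ne0}i^\nu\langle f,U^\nu\varphi\rangle.
\end{equation}
Thus $|\langle f,\varphi\rangle|\le C\|f\|_p\|\varphi\|_p$ with $C$ as in \eqref{const}. Since Schwartz functions are dense in $L^p$, whose dual is $L^{p'}$, we conclude that $f\in L^{p'}$ and $\|f\|_{p'}\le C\|f\|_p$. \hfill$\square$

\begin{rem}
The identity \eqref{id} requires only $f\in L^1$ and \eqref{van}, since we may take $p=1$. The operator $U^\nu$ is convolution with $G_{-i\nu/2}$, so \eqref{id} can be written as
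$$f=-\sum_{\nu\ne0}i^\nu\,G_{i\nu/2}*f\quad\text{a.e.}$$
The $\nu$-th term is continuous and bounded by $(2/|\nu|)^{d/2}\|f\|_1$. In view of {\bf Remark 1}, this also recovers the continuity theorem of \cite{KW}.
\end{rem}

\section{Counterexamples and open questions}

Let $d\ge3$. In (\cite{OK2}, Remark 5) the range $\frac{2d}{d+2}\le p<2$ is left open, with the suggestion that {\bf Theorem 1} should hold throughout it. We show that it fails in the upper part of this range and holds at the lower endpoint.

The failure comes from a known phenomenon (\cite{AN}, \cite{S}): for $p\ge\frac{2d}{d+1}$, functions whose Fourier transforms vanish on a sphere are dense in $L^p$. We include a direct argument.

\begin{lem}
Let $\frac{2d}{d+1}\le p<2$, and let $X$ be the space of Schwartz functions with vanishing periodizations. Then $\|f\|_{p'}/\|f\|_p$ is unbounded on $X\setminus\{0\}$.
\end{lem}
{\bf Proof of Lemma 2:}\\
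Here $0<\alpha\le\frac12$. Suppose that $\|f\|_{p'}\le A\|f\|_p$ on $X$. By Fatou's lemma the same holds on the closure $\overline X$ of $X$ in $L^p$.

Take any $F\ne0$ with $\hat F\in C_c^\infty(\R^d\setminus\{0\})$, and take $\chi\in C_c^\infty(-\frac12,\frac12)$ with $\chi(0)=1$. Implicit constants in this proof may depend on $F$ and $\chi$. For $0<\delta<1$ define $w_\delta$ by
$$\hat w_\delta(\xi)=\hat F(\xi)\sum_{k\ge1}\chi\left(\frac{|\xi|^2-k}\delta\right).$$
Then $F-w_\delta\in X$. The support of $\hat w_\delta$ has measure $O(\delta)$, and its derivatives of order $n$ are $O(\delta^{-n})$. Plancherel's theorem gives $\|(1+|\delta x|)^dw_\delta\|_2\lesssim\delta^{1/2}$. By H\"older's inequality with $\frac1q=\frac1p-\frac12$,
$$\|w_\delta\|_p\lesssim\delta^{1/2}\|(1+|\delta x|)^{-d}\|_q\lesssim\delta^{1/2-\alpha}\le1.$$
So, as $\delta\to0$, the functions $w_\delta$ stay bounded in $L^p$ and tend to $0$ in $L^2$. Since $p>1$, they tend to $0$ weakly in $L^p$. A closed subspace is weakly closed, hence $F\in\overline X$ and $\|F\|_{p'}\le A\|F\|_p$. Applying this to $F(\lambda x)$ we get $\lambda^{2\alpha}\|F\|_{p'}\le A\|F\|_p$ for all $\lambda>0$, which is impossible. \hfill$\square$

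\bigskip
At the endpoint $\alpha=1$, and the series \eqref{const} diverges. The right side of \eqref{id} can still be estimated, by adapting to discrete time the endpoint method of M.~Keel and T.~Tao (\cite{KT}).

\begin{lem}
Let $p=\frac{2d}{d+2}$ and $f,\varphi\in L^1(\R^d)\cap L^2(\R^d)$. Then
$$B(f,\varphi):=\sum_{\nu\ne0}|\langle f,U^\nu\varphi\rangle|\lesssim\|f\|_p\|\varphi\|_p.$$
\end{lem}
{\bf Proof of Lemma 3:}\\
Let $u$ and $v$ be unit vectors in $L^2$ that vanish outside sets of measure at most $a^d$ and $b^d$ respectively. We claim that
\begin{equation}\label{atoms}
B(u,v)\lesssim ab\,\epsilon^{1/4},\qquad\text{where }\ \epsilon=\min\left(ab,\frac1{ab}\right)+\min\left(\frac ab,\frac ba\right).
\end{equation}
As $B$ is symmetric, we may assume that $a\le b$. We have $\|u\|_1\le a^{d/2}$ and $\|v\|_1\le b^{d/2}$, so {\bf Lemma 1} gives
\begin{equation}\label{tail}
|\langle u,U^\nu v\rangle|\lesssim(ab/|\nu|)^{d/2}.
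\end{equation}
If $ab\le1$, summing \eqref{tail} proves \eqref{atoms}. Let $ab>1$. Again by {\bf Lemma 1}, the Gram matrix of the vectors $U^{-\nu}u$ has entries $O(\min\{1,(a^2/|\mu-\nu|)^{d/2}\})$, so its absolute row sums are $O(1+a^2)$. By Schur's test its norm on $\ell^2$ is $O(1+a^2)$, and therefore
\begin{equation}\label{bessel}
\sum_\nu|\langle u,U^\nu v\rangle|^2\lesssim1+a^2=ab\,\epsilon.
\end{equation}
Put $M=2ab\,\epsilon^{-1/2}$, and note that $M\ge ab$ because $\epsilon\le2$. For $|\nu|\le M$ use the Cauchy--Schwarz inequality and \eqref{bessel}, and for $|\nu|>M$ use \eqref{tail}. We obtain
$$B(u,v)\lesssim(Mab\,\epsilon)^{1/2}+ab\,(ab/M)^{\frac d2-1}\lesssim ab\,\epsilon^{1/4},$$
which is \eqref{atoms}.

Now let $f^*$ be the nonincreasing rearrangement of $|f|$. For $j\in\Z$ let $f_j$ equal $f$ where $f^*(2^{jd})<|f|\le f^*(2^{(j-1)d})$, and $0$ elsewhere. Then $f=\sum_jf_j$ in $L^2$, and $f_j$ vanishes outside a set of measure at most $2^{jd}$. Since $\frac dp=\frac d2+1$, the numbers $x_j=2^j\|f_j\|_2$ satisfy $x_j\le2^{jd/p}f^*(2^{(j-1)d})$. Hence
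$$\|x\|_{\ell^2}\le\|x\|_{\ell^p}\lesssim\|f\|_p.$$
Define $\varphi_k$ and $y_k=2^k\|\varphi_k\|_2$ in the same way. By \eqref{atoms} with $a=2^j$, $b=2^k$, and Young's inequality on $\Z$,
$$B(f,\varphi)\lesssim\sum_{j,k}\left(2^{-|j+k|/4}+2^{-|j-k|/4}\right)x_jy_k\lesssim\|x\|_{\ell^2}\|y\|_{\ell^2}\lesssim\|f\|_p\|\varphi\|_p.$$
\hfill$\square$

\begin{cor}
{\bf Theorem 1} remains true for $p=\frac{2d}{d+2}$.
\end{cor}
Indeed, $f$ is bounded by the case $p=1$, so $f\in L^1\cap L^2$. Then \eqref{id} and {\bf Lemma 3} give $|\langle f,\varphi\rangle|\lesssim\|f\|_p\|\varphi\|_p$ for all Schwartz functions $\varphi$, and we conclude by duality. \hfill$\square$

\begin{rem}
We do not know whether {\bf Theorem 1} holds in the remaining range $\frac{2d}{d+2}<p<\frac{2d}{d+1}$.
\end{rem}

\end{document}
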